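\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,a4wide}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\num}{num}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\let\leq\leqslant
\let\geq\geqslant

\title{Brahmagupta polygons of bounded perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $m\geq 3$. We count the cyclic $m$-gons with integer sides, diagonals and area whose perimeter is at most $B$. For every $m\geq 4$, we prove that their number is $B^{1+o(1)}$, as the Batyrev--Manin conjecture predicts. For $m\geq 7$, we show that it is asymptotic to $c_mB(\log B)^{2^{m-1}-1}$, with an explicit constant. For $m=3$, the case of Heron triangles, we lower the exponent in the upper bound from $25/13$ to $6/5$ and prove a lower bound of the predicted order. The proofs combine factorization in $\Z[i]$ with a sum over diagonal quadrics.
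\end{abstract}
\maketitle

\section{Introduction}

A \emph{Heron triangle} is a triangle with integer sides and integer area. More generally, a \emph{Brahmagupta $m$-gon} is a convex polygon with $m$ vertices on a circle whose sides, diagonals and area are integers. Parametrizations of these figures go back to Brahmagupta; see \cite{Kurz}, \cite{Sastry} and \cite{Choudhry}. They do not tell us how many there are of a given size, because the lengths they produce may have a large common factor.

Let $N_m(B)$ be the number of Brahmagupta $m$-gons of perimeter at most $B$ with one marked vertex, up to orientation-preserving isometry. The number of congruence classes lies between $N_m(B)/2m$ and $N_m(B)$. Kurz \cite{Kurz}, who enumerated the Heron triangles with sides up to $600000$, showed that $N_3(B)\ll B^{2+\varepsilon}$ and pointed out the lack of estimates for their number. Ionascu, Luca and St\u{a}nic\u{a} \cite[\S3]{ILS} proved that $N_3(B)\ll B^{25/13+\varepsilon}$. Three vertices determine the circumradius, which leaves $O(B^\varepsilon)$ choices for the others, so the same bound holds for every $m$. We know of no better upper bound in the literature, for any $m$.

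The expected answer comes from geometry. The angles of a Brahmagupta $m$-gon give a rational point on the product of $m-1$ copies of the circle group. Compactify this torus using the fan of Weyl chambers of type $A_{m-1}$. The resulting toric variety $\mathcal X_0$ has Picard rank
$$
r=2^{m-1}-1
$$
over $\Q$. Let $\mathcal X$ be its blow-up at the $2^{m-1}$ points of order at most two, with exceptional divisor $F$. The perimeter of a primitive polygon is a height associated to $L=-K_{\mathcal X_0}-F$, and $K_{\mathcal X}+L=(m-3)F$. After summing over dilations, the conjecture of Batyrev and Manin \cite{BM} suggests that $N_m(B)$ has order $B(\log B)^r$ for $m\geq4$. For $m=3$, the surface $\mathcal X$ is a weak del Pezzo surface of degree two and Picard rank seven, and the predicted order is $B(\log B)^7$. We will not use this description in the proofs.

Our main result determines the exponent of growth for all $m\geq 4$.

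\begin{theo}\label{theo:main}
For every $m\geq4$, there is a constant $c_m>0$ such that
$$
(c_m+o(1))\,B(\log B)^{r}\leq N_m(B)\ll B^{1+\varepsilon}
$$
for all $\varepsilon>0$. If $m\geq7$, then $N_m(B)\sim c_mB(\log B)^r$.
\end{theo}

The constant is given in Section \ref{sec:final}. For triangles, we obtain the following.

\begin{theo}\label{theo:heron}
For all $\varepsilon>0$ and all large $B$, we have
$$
B(\log B)^7\ll N_3(B)\ll B^{6/5+\varepsilon}.
$$
\end{theo}

Thus we do not reach the predicted exponent $1$ for triangles, and for $m=4,5,6$ we obtain the exponent but not an asymptotic formula.

A related problem, in which the vertices are lattice points and the distances are unrestricted, was studied by Huxley and Konyagin \cite{HK} and by Plunkett-Levin \cite{PL}. The same power of the logarithm occurs in the lower bound of \cite{PL}.

\section{Description of the method}\label{sec:method}

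Implied constants may depend on $m$ and $\varepsilon$, and the value of $\varepsilon>0$ may change from line to line. The functions $\tau$, $\omega$ and $\varphi$ have their usual meaning, $\chi_4$ is the nontrivial character modulo $4$, and $\Nm u=u\bar u$.

Let
$$
\Gamma=\{w\in\Q(i):|w|=1\}/\{\pm1\}.
$$
For $w\in\Gamma$, write $\sigma(w)=|\operatorname{Im}w|=\num(w)/\den(w)$ in lowest terms. We have $\sigma(w)=0$ only for $w=1$, and $\sigma(w/w')\leq\sigma(w)+\sigma(w')$.

Let $\cU$ be the set of Gaussian integers $a+bi$ with $a$ positive and odd, $b$ even and $\gcd(a,b)=1$. Put $[u]=u/\bar u$. By unique factorization, each $w\in\Gamma$ is uniquely of the form $i^\kappa[u]$ with $\kappa\in\{0,1\}$ and $u\in\cU$. Its real and imaginary parts both have denominator $\Nm u$. In particular, there are $O(X)$ elements with $\den(w)\leq X$. For $d\geq1$, we define the subgroups
$$
\Gamma_d=\{w:d\mid\num(w)\}\ \subset\ \Gamma^{(d)}=\{w:\gcd(\den(w),d)=1\}.
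$$

Let $G_m$ be the quotient of $\Gamma^m$ by the diagonal, and let $Z_m\subset G_m$ consist of the classes with distinct coordinates. For $z\in G_m$, put
$$
n(z)=\operatorname*{lcm}_{j<k}\den(z_j/z_k),\qquad D(z)=\gcd_{j<k}\num(z_j/z_k),
$$
and let $\ell(z)\leq\pi$ be the perimeter of the convex hull of the points $z_j^2/2$. For $z\in Z_m$, the integers $n(z)$ and $D(z)$ are positive and coprime, and we set
$$
E(z)=D(z)/\ell(z),\qquad h(z)=n(z)/E(z).
$$

We now relate this to polygons. Consider first a triangle with integer sides $a,b,c$ and rational area $\Delta$. If $a+b+c$ were odd, Heron's formula would give $16\Delta^2\equiv3\bmod4$. So the perimeter is even, and $\Delta$ is an integer.

The formula $\Delta=abc/4R$, summed over a triangulation, shows that a Brahmagupta polygon has rational circumradius $R$. Its inscribed angles then have rational sines and cosines. After an isometry, its vertices are therefore $Rz_1^2,\ldots,Rz_m^2$ with $z\in Z_m$. Conversely, the distances between these points are the numbers $2R\sigma(z_j/z_k)$. They are all integers exactly when $2R$ is a multiple of $n(z)/D(z)$, and in that case the area is an integer too. We call the polygon with $2R=n(z)/D(z)$ \emph{primitive}. Its distances have no common factor, and its perimeter is $h(z)$. Taking the labellings of the vertices into account, we get
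\begin{equation}\label{eq:NP}
(m-1)!\,N_m(B)=\sum_{g\leq B}P_m(B/g),\qquad P_m(B)=\#\{z\in Z_m:h(z)\leq B\}.
\end{equation}

Applying $2R=abc/2\Delta$ to three vertices of the primitive polygon gives $n(z)\mid abc$. Hence
\begin{equation}\label{eq:sizes}
1/\pi\leq E(z)\leq n(z)\leq h(z)^3.
\end{equation}
If $E(z)\geq Y$, then for all $j,k$ we have
\begin{equation}\label{eq:close}
z_j/z_k\in\Gamma_{D(z)},\qquad\sigma(z_j/z_k)\leq D(z)/Y.
\end{equation}
For $J\subset\{1,\ldots,m\}$ with $|J|\geq2$, let $z_J=(z_j)_{j\in J}$. Then $D(z)\mid D(z_J)$ and $\ell(z_J)\leq\ell(z)$, so $E(z_J)\geq E(z)$.

\begin{definition}
For $V\geq1$ and $Y\geq1/4$, we put
$$
M_m(V,Y)=\{z\in Z_m:n(z)\leq V,\ E(z)\geq Y\}.
$$
\end{definition}

The main step, carried out in Section \ref{sec:bound}, is the estimate $\#M_4(V,Y)\ll V^{1+\varepsilon}/Y$. We prove it by counting quadrilaterals in three ways and showing that one of the three always suffices. In Section \ref{sec:towards}, we deduce that large values of $E(z)$ are negligible when $m\geq7$, and we prove the equidistribution result that gives the main term. Both theorems follow in Section \ref{sec:final}.

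\section{Bounding $\#M_m(V,Y)$}\label{sec:bound}

\subsection{Cuts}
A \emph{cut} is a partition of $\{1,\ldots,m\}$ into two nonempty parts. There are $r$ cuts, and we denote each by its part $I$ not containing $m$. A cut \emph{splits} a set $J$ if both parts meet $J$. We sort the Gaussian primes according to the way their exponents separate the vertices. Such comparisons of exponents are familiar from the work of Cilleruelo and C\'ordoba \cite{CC} on lattice points on circles.

\begin{lem}\label{lem:cuts}
Let $z\in G_m$, normalized so that $z_m=1$. We can attach to $z$ elements $u_I\in\cU$ and $\kappa_j\in\{0,1\}$ such that
\begin{equation}\label{eq:cuts}
z_j=i^{\kappa_j}\prod_{I\ni j}[u_I],\qquad n(z_J)=\prod_{I\text{ splits }J}\Nm u_I\quad(|J|\geq2).
\end{equation}
Relabelling the coordinates permutes the norms $\Nm u_I$ along with the cuts.
\end{lem}

\begin{proof}
For each prime $p\equiv1\bmod4$, fix $\varpi\in\cU$ of norm $p$, and let $e_j=v_\varpi(z_j)$. Let $\alpha_I$ be the number of integers $t\geq1$ with $\{j:e_j\geq t\}=I$, and $\beta_I$ the number with $\{j:e_j\leq-t\}=I$. At most one of $\alpha_I,\beta_I$ is nonzero, and $e_j=\sum_{I\ni j}(\alpha_I-\beta_I)$. Taking $u_I=\pm\prod_p\varpi^{\alpha_I}\bar\varpi^{\beta_I}$ gives the first formula.

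The exponent of $p$ in $\Nm u_I$ is the number of $t\in\Z$ for which $\{j:e_j\geq t\}$ is one of the two parts of the cut. This proves the last assertion. The exponent of $p$ in $n(z_J)$ is $\max_Je_j-\min_Je_j$, which gives the second formula.
\end{proof}

For a tuple $U=(U_I)$ of elements of $\{1,2,4,\ldots\}$ and $Y\geq1/4$, we define the \emph{box}
$$
\cB(U,Y)=\{z\in Z_m:U_I\leq\Nm u_I<2U_I\text{ for all }I,\ E(z)\geq Y\},
$$
and we write
$$
W=\prod_IU_I,\qquad W_J=\prod_{I\text{ splits }J}U_I.
$$
The set $M_m(V,Y)$ is covered by $O((\log2V)^r)$ boxes with $W\leq V$.

\begin{lem}\label{lem:coset}
Let $d$ be a positive integer, $X\geq1$, $Y>0$ and $w_0\in\Gamma$. The number of $w\in\Gamma^{(d)}$ with
$$
\den(w)\leq X,\qquad ww_0\in\Gamma_d,\qquad\sigma(ww_0)\leq d/Y
$$
is $O(\tau(d)(1+X/Y))$.
\end{lem}

\begin{proof}
Fix $\kappa$ and one solution $i^\kappa[v]$. For any solution $i^\kappa[u]$, write $u\bar v=\xi+i\eta$. Then $[u]/[v]\in\Gamma_d$ and
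$$
\sigma([u]/[v])=\frac{2|\xi\eta|}{\xi^2+\eta^2}\leq\frac{2d}Y.
$$
Hence $d\mid2\xi\eta$. Since $\Nm(u\bar v)$ is prime to $d$, no prime factor of $d$ divides both $\xi$ and $\eta$. So we can write $d/\gcd(d,2)=d_1d_2$, with $d_1,d_2$ coprime, $d_1\mid\xi$ and $d_2\mid\eta$. Now $\xi$ and $\eta$ are primitive linear forms in the coordinates of $u$. Thus $u$ lies in one of at most $\tau(d)$ lattices of determinant at least $d/2$, and it is a primitive vector of that lattice.

The displayed inequality also gives $\min(|\xi|,|\eta|)\leq2d|u||v|/Y$. Therefore $u$ lies in one of two rectangles centred at the origin, of area $O(dX/Y)$. Such a rectangle contains $O(1+\mathrm{area}/\det\Lambda)$ primitive vectors of a lattice $\Lambda$. Indeed, if its lattice points are collinear, then at most two are primitive. Otherwise, triangulating their convex hull shows that there are $O(\mathrm{area}/\det\Lambda)$ of them.
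\end{proof}

We will often use the inequality
\begin{equation}\label{eq:product}
(1+X/Y)(1+X'/Y)\ll1+XX'/Y\qquad(X,X'\geq1,\ Y\geq1/4).
\end{equation}

\begin{lem}\label{lem:extension}
For every $J$ with $|J|\geq2$, we have
$$
\#\cB(U,Y)\ll W^\varepsilon\Bigl(1+\frac W{W_JY}\Bigr)\,\#M_{|J|}(2^rW_J,Y).
$$
\end{lem}

\begin{proof}
If $z$ is in the box, then $z_J\in M_{|J|}(2^rW_J,Y)$. Fix $z_J$. Since $D(z)$ divides $D(z_J)\ll W$, there are $O(W^\varepsilon)$ choices for $D(z)$, and we fix one.

We add the other coordinates one at a time. Suppose that $z_K$ is known for some $K\supset J$, and take $j\in K$ and $l\notin K$. The $u_I$ with $I$ splitting $K$ have norms dividing $n(z_K)$, so they can be chosen in $O(W^\varepsilon)$ ways. By \eqref{eq:cuts}, we then have $z_l/z_j=ww_0$, where $w_0$ is known. The factor $w$ is a power of $i$ times a product of terms $[u_I]^{\pm1}$, over the cuts which split $K\cup\{l\}$ but not $K$. Its denominator is $O(W_{K\cup\{l\}}/W_K)$, and it is prime to $D(z)$ because it divides $n(z)$. By \eqref{eq:close} and Lemma \ref{lem:coset}, the number of choices for $w$ is
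$$
\ll W^\varepsilon\Bigl(1+\frac{W_{K\cup\{l\}}}{W_KY}\Bigr).
$$
Multiplying these bounds and using \eqref{eq:product} proves the lemma.
\end{proof}

Since $\#M_2(V,Y)\ll V$, we obtain in particular
\begin{equation}\label{eq:pair}
\#\cB(U,Y)\ll W^\varepsilon(W_J+W/Y)\qquad(|J|=2).
\end{equation}

\subsection{Triangles}
The next estimate is strongest when $Y$ is large. We extract the pairwise common factors of the four terms in Heron's formula, as Heath-Brown \cite{HB} does for Cayley's cubic. What remains of each term is a square. We then fix the common factors and sum over the resulting diagonal quadrics, a device used for squareful numbers by Van Valckenborgh \cite{VV}.

\begin{prop}\label{prop:triangle}
We have
$$
\#M_3(V,Y)\ll V^\varepsilon\Bigl(\frac VY+\frac{V^2}{Y^3}\Bigr).
$$
\end{prop}

\begin{proof}
Let $z\in M_3(V,Y)$, and let $a,b,c$ be the sides of its primitive triangle. The triple $(a,b,c)$ comes from at most two values of $z$. Let $t_4\leq V/Y$ be the semiperimeter, and put $(t_1,t_2,t_3)=(t_4-a,t_4-b,t_4-c)$. These are positive integers satisfying
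$$
t_1+t_2+t_3=t_4,\qquad t_1t_2t_3t_4=\Delta^2.
$$
No prime divides three of them, since $\gcd(a,b,c)=1$. Hence the six numbers $a_{jk}=\gcd(t_j,t_k)$ are pairwise coprime. Put $b_j=\prod_{k\neq j}a_{jk}$. The integers $t_j/b_j$ are pairwise coprime and their product is a square, so $t_j=b_jx_j^2$ with $x_j\geq1$. Thus $x=(x_1,\ldots,x_4)$ is a zero of
$$
q(x)=b_1x_1^2+b_2x_2^2+b_3x_3^2-b_4x_4^2.
$$

We first bound $A=\prod_{j<k}a_{jk}$. The side $a=t_2+t_3=t_4-t_1$ is divisible by $a_{23}a_{14}$, and similarly for the other two sides. So $A\mid abc$. Since $\Delta=Ax_1x_2x_3x_4$, we have
$$
\frac{n(z)}{D(z)}=\frac{abc}{2\Delta}=\frac{abc/A}{2x_1x_2x_3x_4}.
$$
The fraction on the left is in lowest terms. Therefore
\begin{equation}\label{eq:A}
A\leq\frac{h(z)^3}{n(z)}=\frac{n(z)^2}{E(z)^3}\leq\frac{V^2}{Y^3}.
\end{equation}

Now fix the $a_{jk}$, and let $\{j,k,j',k'\}=\{1,2,3,4\}$. Modulo $a_{jk}$, the coefficients $b_j$ and $b_k$ vanish, while $b_{j'},b_{k'},x_{j'},x_{k'}$ are units. Hence $x_{j'}\equiv\nu x_{k'}\bmod a_{jk}$, where $\nu$ is one of the $O(\tau(a_{jk}))$ square roots of a prescribed unit. So $x$ lies in one of $O(\tau(A))$ sublattices of $\Z^4$, and on each of them all the values of $q$ are divisible by $A$.

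To each triangle we attach the point
$$
\zeta=\bigl(\sqrt{t_1/t_4},\sqrt{t_2/t_4},\sqrt{t_3/t_4}\bigr)
$$
of the unit sphere. Different primitive triples give different points. If two of them give vectors $x,x'$ in the same lattice, then
$$
q(x+x')=2\sqrt{t_4t_4'}\,(\zeta\cdot\zeta'-1)=-\sqrt{t_4t_4'}\,|\zeta-\zeta'|^2
$$
is a nonzero multiple of $A$. It follows that $|\zeta-\zeta'|^2\geq AY/V$. Each lattice therefore accounts for $O(1+V/(AY))$ triangles. By \eqref{eq:A} and the divisor bound,
$$
\#M_3(V,Y)\ll\sum_{A\leq V^2/Y^3}A^\varepsilon\Bigl(1+\frac V{AY}\Bigr),
$$
which gives the result.
\end{proof}

\subsection{Quadrilaterals}
We now come to the central estimate.

\begin{theo}\label{theo:M}
For $m\geq4$, we have $\#M_m(V,Y)\ll V^{1+\varepsilon}/Y$.
\end{theo}

\begin{proof}
It is enough to show that $\#\cB(U,Y)\ll W^{1+\varepsilon}/Y$ for every box.

Suppose first that $m=4$. For $1\leq j\leq4$, let $S_j$ be the value of $U_I$ at the cut with a part $\{j\}$. For $1\leq j\leq3$, let $T_j$ be its value at the cut with a part $\{j,4\}$. Put $S=S_1S_2S_3S_4$ and $T=T_1T_2T_3$, so that $W=ST$. After relabelling, we may assume that $T_1$ is the smallest of the $T_j$. The Klein four-group fixes each of the last three cuts and is transitive on the vertices, so we may also assume that $S_4$ is the largest of the $S_j$.

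If $W/W_J\geq Y$ for some pair $J$, then \eqref{eq:pair} gives the required bound. We therefore assume that
\begin{equation}\label{eq:assume}
W/W_J<Y\quad\text{for all six pairs }J.
\end{equation}
Each of these quotients is a product of two of the $S_j$ and one of the $T_j$. In particular $S_4<Y$. Multiplying the six inequalities gives
\begin{equation}\label{eq:six}
S^3T^2<Y^6.
\end{equation}

\emph{Case 1: $T_1=1$ or $T_2T_3\leq Y$.} We claim that $W\leq S_4^2Y^2$. If $T_1=1$, then \eqref{eq:assume} for $J=\{2,4\}$ and $J=\{3,4\}$ gives
$$
W\leq S_4(S_1S_3T_2)(S_1S_2T_3)\leq S_4Y^2.
$$
If $T_2T_3\leq Y$, then $T\leq Y^{3/2}$, and \eqref{eq:six} gives
$$
W/S_4^2\leq S^{1/2}T=(S^3T^2)^{1/6}\,T^{2/3}\leq Y^2.
$$
This proves the claim. Now apply Lemma \ref{lem:extension} with $J=\{1,2,3\}$, for which $W_J=W/S_4$. Since $S_4<Y$, Proposition \ref{prop:triangle} yields
$$
\#\cB(U,Y)\ll W^\varepsilon\Bigl(\frac W{S_4Y}+\frac{W^2}{S_4^2Y^3}\Bigr)\ll\frac{W^{1+\varepsilon}}Y.
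$$

\emph{Case 2: $T_1\geq2$ and $T_2T_3>Y$.} Consider
$$
y=\frac{z_2z_3}{z_1z_4}\in\Gamma_{D(z)}.
$$
Since $T_1\geq2$, some prime $p$ divides $\Nm u_{\{2,3\}}$. In the notation of the proof of Lemma \ref{lem:cuts}, the exponents $e_2,e_3$ at this prime are either both larger than $e_1$ and $e_4$, or both smaller. Hence $v_\varpi(y)\neq0$, and $y\neq1$.

When we substitute \eqref{eq:cuts} into $y$, the variables $u_{\{1,2\}}$ and $u_{\{1,3\}}$ cancel. Fix the $\kappa_j$ and the other five $u_I$, which can be done in $O(W/(T_2T_3))$ ways. This determines $y$. As $D(z)$ divides the positive integer $\num(y)\ll W^2$, it has $O(W^\varepsilon)$ possible values.

The only unknown in $z_2/z_4$ is now $u_{\{1,2\}}$, and the only unknown in $z_3/z_4$ is $u_{\{1,3\}}$. We apply \eqref{eq:close} and Lemma \ref{lem:coset} to both quotients. By \eqref{eq:product}, we get
$$
\#\cB(U,Y)\ll\frac{W^{1+\varepsilon}}{T_2T_3}\Bigl(1+\frac{T_2}Y\Bigr)\Bigl(1+\frac{T_3}Y\Bigr)\ll\frac{W^{1+\varepsilon}}Y.
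$$
This settles the case $m=4$.

For any $m\geq4$, Lemma \ref{lem:extension} now gives
\begin{equation}\label{eq:four}
\#\cB(U,Y)\ll W^\varepsilon\Bigl(\frac{W_J}Y+\frac W{Y^2}\Bigr)\qquad(|J|=4),
\end{equation}
and the theorem follows.
\end{proof}

\section{Towards the asymptotic formula}\label{sec:towards}

\subsection{Large values of $E(z)$}
For an asymptotic formula, we have to remove the factor $W^\varepsilon$ and save a further power of $Y$. We can do this when every cut has a part with at least four elements, that is, when $m\geq7$.

\begin{prop}\label{prop:tail}
Let $m\geq7$, $Y\geq1$ and $\delta=1/(2r)$. The number of $z\in\cB(U,Y)$ with $E(z)<2Y$ is $O(WY^{-1-\delta})$.
\end{prop}

\begin{proof}
For such $z$, we have $D(z)<2\pi Y$. Call a cut \emph{large} if $U_I\geq Y$. Choose large cuts $I_1,\ldots,I_k$ and pairs $J_1,\ldots,J_k$ successively, in such a way that $J_a$ is split by $I_a$ but by none of $I_1,\ldots,I_{a-1}$. Stop when $k=3$ or when no further choice is possible. If $k<3$, then a pair split by none of the $I_a$ is split by no large cut.

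Suppose first that $k=0$, so that $W\leq Y^r$. If the box is nonempty, then $Y\leq2^rW$ by \eqref{eq:sizes}. Hence some cut has $U_I\gg Y^{1/r}$. Choose a set $J$ of four elements inside one of its parts. Then $W_J\ll WY^{-1/r}$, and \eqref{eq:four} gives the result.

Now let $k\geq1$, and put $W'=W/(U_{I_1}\cdots U_{I_k})$. By the \emph{data} of $z$, we mean $D(z)$, the $\kappa_j$, and the $u_I$ with $I\notin\{I_1,\ldots,I_k\}$. Given the data, we apply Lemma \ref{lem:coset} to the pair $J_k$ in order to count the values of $u_{I_k}$. We then use $J_{k-1}$ to count the values of $u_{I_{k-1}}$, and so on. Since these cuts are large, the number of $z$ with given data is $O(Y^{-k+\varepsilon}W/W')$. We will show that the data take
\begin{equation}\label{eq:data}
O(W'Y^{k-2+\varepsilon})
\end{equation}
values. The total is then $O(WY^{-2+\varepsilon})$, which is sufficient.

If $k=3$, then \eqref{eq:data} follows from $D(z)\ll Y$.

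If $k=2$, the two cuts divide the vertices into at most four classes. So some pair $\{j,l\}$ is split by no large cut. The $\kappa_j$ and the $u_I$ in the data determine $z_j/z_l$, whose numerator is positive and $O(Y^r)$. This leaves $O(Y^\varepsilon)$ values for $D(z)$.

If $k=1$, choose a set $J$ of four elements inside one part of $I_1$. No large cut splits $J$, so $W_J\leq Y^r$. By Theorem \ref{theo:M}, there are $O(W_JY^{-1+\varepsilon})$ values of $z_J$. Each of them allows $O(Y^\varepsilon)$ values for $D(z)$ and for the $u_I$ with $I$ splitting $J$. The rest of the data can be chosen in $O(W'/W_J)$ ways. This proves \eqref{eq:data} in all cases.
\end{proof}

\begin{cor}\label{cor:tail}
For $m\geq7$, $B\geq2$ and $Y_0\geq1$, we have
$$
\#\{z\in Z_m:h(z)\leq B,\ E(z)\geq Y_0\}\ll Y_0^{-\delta/2}B(\log B)^{r-1}.
$$
\end{cor}

\begin{proof}
If $h(z)\leq B$ and $Y\leq E(z)<2Y$, then $z$ lies in a box with $W\leq2BY$. The sum of $W$ over these boxes is $O(BY(\log2BY)^{r-1})$. By Proposition \ref{prop:tail}, the number of such $z$ is $O(Y^{-\delta/2}B(\log B)^{r-1})$. It remains to sum over $Y=2^jY_0$ with $j\geq0$.
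\end{proof}

\subsection{Equidistribution}
We identify $G_m$ with $\Gamma^{m-1}$ by taking $z_m=1$. Let $\T$ be the product of $m-1$ unit circles, with its Haar probability measure, and write $z^2=(z_1^2,\ldots,z_{m-1}^2)\in\T$.

Let $\psi(d)$ be the index of $\Gamma_d$ in $\Gamma^{(d)}$. By weak approximation on the circle $x^2+y^2=1$, this function is multiplicative and can be computed over $\Z_p$. One finds
$$
\psi(p^k)=\tfrac12p^{k-1}(p-\chi_4(p))\quad(p\text{ odd}),\qquad\psi(2)=2,\qquad\psi(2^k)=2^{k-1}\quad(k\geq2).
$$
For $e\in\Z^{m-1}$, let $\|e\|$ be the difference between the largest and the smallest of $e_1,\ldots,e_{m-1},0$. There are $(t+1)^m-t^m$ vectors with $\|e\|\leq t$. For $p\equiv1\bmod4$, put
$$
\lambda_p=\sum_ep^{-\|e\|}=\Bigl(1-\frac1p\Bigr)^2\sum_{t\geq0}\frac{(t+1)^m}{p^t},
$$
and put $\lambda_p=1$ for the other primes. Finally, define
\begin{equation}\label{eq:gamma}
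\rho(d)=\psi(d)^{1-m}\prod_{p\mid d}\lambda_p^{-1},\qquad
\gamma=2^{m-1}\Bigl(\frac\pi4\Bigr)^r\prod_p\lambda_p\Bigl(1-\frac1p\Bigr)^r\Bigl(1-\frac{\chi_4(p)}p\Bigr)^r.
\end{equation}
The factors in the last product are positive and equal to $1+O(p^{-2})$, so $\gamma>0$.

The following lemma counts points on an anisotropic torus, as in the work of Batyrev and Tschinkel \cite{BT}. We include a direct proof.

\begin{lem}\label{lem:equi}
Fix $d\geq1$ and a set $\Omega\subset\T$ whose boundary has measure zero. As $X\to\infty$,
$$
\#\{z\in G_m:n(z)\leq X,\ d\mid D(z),\ z^2\in\Omega\}=\Bigl(\frac{\gamma\rho(d)\vol(\Omega)}{(r-1)!}+o(1)\Bigr)X(\log X)^{r-1}.
$$
\end{lem}

\begin{proof}
The condition $d\mid D(z)$ means that $z\in\Gamma_d^{m-1}$. We apply Weyl's criterion to the image of $(\Gamma^{(d)})^{m-1}$ in the compact group $(\Gamma^{(d)}/\Gamma_d)^{m-1}\times\T$. A character of this group pulls back to $\chi(z)=\prod_j\chi_j(z_j)$, where $\chi_j(w)=w^{2k_j}\phi_j(w)$, with $k_j\in\Z$ and $\phi_j$ a character of $\Gamma^{(d)}/\Gamma_d$. By unique factorization,
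$$
\sum_{z\in(\Gamma^{(d)})^{m-1}}\frac{\chi(z)}{n(z)^s}=\prod_j(1+\chi_j(i))\prod_{\substack{p\equiv1\bmod4\\p\nmid d}}\ \sum_{e\in\Z^{m-1}}p^{-s\|e\|}\prod_j\chi_j([\varpi])^{e_j}.
$$

For a cut $I$, put $\chi_I=\prod_{j\in I}\chi_j$. The map $(u)\mapsto\chi_I(u/\bar u)$, for $u\equiv1\bmod2$ prime to $d$, is a Hecke character of $\Q(i)$. Its $L$-function $L(s,\chi_I)$ has polynomial growth in vertical strips. It is entire, apart from a simple pole at $s=1$ when the character is principal; see \cite[\S3.8 and Chapter 5]{IK}.

The vectors with $\|e\|=1$ are the indicator vectors of the sets $I$ and their negatives. Hence our series is $\prod_IL(s,\chi_I)$ times an Euler product which converges absolutely for $\operatorname{Re}s>1/2$. Its coefficients are $O(n^\varepsilon)$ by Lemma \ref{lem:cuts}, so we can evaluate their partial sums by Perron's formula and a shift of contour.

For trivial $\chi$, the pole at $s=1$ has order $r$, and the sum up to $X$ is asymptotic to
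$$
\frac{\gamma}{(r-1)!}\Bigl(\prod_{p\mid d}\lambda_p^{-1}\Bigr)X(\log X)^{r-1}.
$$
Now take a nontrivial character of the compact group. Since $[\varpi]$ has infinite order, some $\chi_j$ is nontrivial on $\Gamma^{(d)}$. If $\chi_j(i)=-1$, the series vanishes. Otherwise $L(s,\chi_j)$ is entire, so the pole has order less than $r$. In both cases the sum is $o(X(\log X)^{r-1})$. The lemma now follows from Weyl's criterion.
\end{proof}

\section{Polygons of bounded perimeter}\label{sec:final}

\subsection{The main theorem and its constant}
The function $\ell(z)$ depends only on $z^2$, and extends continuously to $\T$. For $m\geq4$, we define
$$
\mathfrak S=\sum_{d=1}^\infty\varphi(d)\rho(d),\qquad\mathfrak I=\int_{\T}\frac{d\theta}{\ell(\theta)},\qquad c_m=\frac{\gamma\,\mathfrak S\,\mathfrak I}{(m-1)!\,r!},
$$
with $\rho$ and $\gamma$ as in \eqref{eq:gamma}. The series converges because $\rho(d)\ll d^{1-m+\varepsilon}$. The integral converges because $\ell(\theta)$ is at least a constant times the distance from $\theta$ to the identity. Thus $0<c_m<\infty$.

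\begin{proof}[Proof of Theorem \ref{theo:main}]
By \eqref{eq:sizes}, every $z\in Z_m$ with $h(z)\leq B$ lies in $M_m(2BY,Y)$ for some power of two $Y\in[1/4,B^3]$. Theorem \ref{theo:M} therefore gives $P_m(B)\ll B^{1+\varepsilon}$, and the upper bound follows from \eqref{eq:NP}.

For the other assertions, fix an integer $K\geq4$. For $z\in G_m$, put
$$
D_K(z)=\gcd(D(z),K!),\qquad\ell_K(z)=\max(\ell(z),1/K),\qquad h_K(z)=\frac{n(z)\ell_K(z)}{D_K(z)}.
$$
We count the $z$ with $h_K(z)\leq B$ using Lemma \ref{lem:equi}. To do so, we fix the value of $D_K(z)$ by M\"obius inversion over the divisors of $K!$, and we approximate $\ell_K$ from above and below by step functions. Since $D_K(z)$ is the sum of $\varphi(d)$ over the common divisors $d$ of $D(z)$ and $K!$, the result is
$$
\#\{z\in G_m:h_K(z)\leq B\}\sim\frac{\gamma}{(r-1)!}\Bigl(\sum_{d\mid K!}\varphi(d)\rho(d)\Bigr)\Bigl(\int_{\T}\frac{d\theta}{\ell_K(\theta)}\Bigr)B(\log B)^{r-1}.
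$$
For $z\notin Z_m$, the point $z^2$ lies in a fixed closed set of measure zero. As $h_K(z)\leq B$ implies $n(z)\ll_KB$, the same formula holds with $Z_m$ in place of $G_m$.

On $Z_m$, we have $h\leq h_K$. Letting $K$ tend to infinity, we obtain
\begin{equation}\label{eq:P}
P_m(B)\geq\Bigl(\frac{\gamma\,\mathfrak S\,\mathfrak I}{(r-1)!}+o(1)\Bigr)B(\log B)^{r-1}.
\end{equation}
If $h(z)\neq h_K(z)$, then $D(z)>K$ or $\ell(z)<1/K$, and so $E(z)>K/\pi$. For $m\geq7$, Corollary \ref{cor:tail} shows that these $z$ contribute $O(K^{-\delta/2}B(\log B)^{r-1})$ to $P_m(B)$. Hence \eqref{eq:P} is an equality in that case. Finally, we insert these estimates into \eqref{eq:NP} and use
$$
\sum_{g\leq B}\frac{(\log(B/g))^{r-1}}g\sim\frac{(\log B)^r}r.
$$
This completes the proof.
\end{proof}

\subsection{Heron triangles}
For $m=3$, the series $\mathfrak S$ diverges, since $\varphi(p)\rho(p)\sim4/p$. This accounts for the four additional logarithms in the lower bound.

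\begin{proof}[Proof of Theorem \ref{theo:heron}]
For the upper bound, it suffices by \eqref{eq:NP} and \eqref{eq:sizes} to consider one box with $Y\leq B^3$ and $W\leq2BY$. There are three cuts, and each fails to split exactly one pair. So $W_J\leq W^{2/3}$ for some pair $J$. Combining \eqref{eq:pair} with Proposition \ref{prop:triangle}, and using $W^2/Y^3\leq8B^3/W$, we get
$$
\#\cB(U,Y)\ll B^\varepsilon\bigl(B+\min(W^{2/3},B^3/W)\bigr).
$$
The minimum is at most $(W^{2/3})^{3/5}(B^3/W)^{2/5}=B^{6/5}$, as required.

For the lower bound, let $K$ be a large constant, and let $Q$ be the product of the primes up to $K$. Take a squarefree integer $d\leq B^{1/100}$ prime to $Q$, and a positive integer $g\leq B^{1/100}$ prime to $d$. Let $X_1,X_2$ be powers of two in $[B^{1/5},B^{1/4}]$, and put
$$
X_3=\frac{Bd}{\pi gX_1X_2}\geq B^{1/5},\qquad q=Qd.
$$
Consider the triples $(v_1,v_2,v_3)$ of Gaussian integers with
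$$
\operatorname{Re}v_j>0,\qquad X_j/2<\Nm v_j\leq X_j,\qquad v_j\equiv1\bmod Q.
$$
For each $p\mid d$, we also require that $v_1$ is a unit modulo $p$, and that $v_2/v_1$ and $v_3/v_1$ lie in $\mathbf F_p^\times\cup i\mathbf F_p^\times$ modulo $p$. These congruences allow at least $4^{\omega(d)}\varphi(d)^4$ classes of triples modulo $q$. Each class contains $\asymp X_1X_2X_3/q^6$ triples in the given ranges.

Call a triple \emph{good} if the $v_j$ lie in $\cU$ and have pairwise coprime norms. A triple can fail to be good only at a prime $p\nmid q$. Within one class, the proportion of the $v_j$ divisible by a given $\alpha\in\Z[i]$ prime to $q$ is $O(1/\Nm\alpha+q^2/X_j)$. The proportion of triples that are not good is therefore
$$
\ll\sum_j\sum_{K<p\leq\sqrt{X_j}}\Bigl(\frac1{p^2}+\frac{q^2}{X_j}\Bigr)+\sum_{j<k}\ \sum_{K<p\leq\min(X_j,X_k)}\Bigl(\frac1p+\frac{q^2}{X_j}\Bigr)\Bigl(\frac1p+\frac{q^2}{X_k}\Bigr)\ll\frac1K+o(1),
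$$
with absolute implied constants. We fix $K$ so that, for large $B$, at least half of the triples are good.

A good triple gives $z=([v_1],[v_2],[v_3])\in Z_3$, with $n(z)=\Nm(v_1v_2v_3)$ and $d\mid D(z)$. The class $z$ determines the triple: at each Gaussian prime it determines the three valuations up to a common shift, and at least two of them are zero. Taking $2R=gn(z)/d$ gives a Heron triangle of perimeter at most $\pi gX_1X_2X_3/d=B$. Since $g/d$ is in lowest terms, different choices of $(z,d,g)$ give different pairs $(z,R)$. Summing over $X_1$, $X_2$, $g$ and $d$, we conclude that
$$
N_3(B)\gg(\log B)^2\sum_d\sum_g\frac{4^{\omega(d)}\varphi(d)^4}{d^6}\cdot\frac{Bd}g\gg B(\log B)^3\sum_d\frac{4^{\omega(d)}\varphi(d)^5}{d^6}\gg B(\log B)^7.
$$
This proves the theorem.
\end{proof}

\begin{thebibliography}{ILS07}

\bibitem[BM90]{BM} V.~V. Batyrev and Yu.~I. Manin, \emph{Sur le nombre des points rationnels de hauteur born\'ee des vari\'et\'es alg\'ebriques}, Math. Ann. \textbf{286} (1990), 27--43.

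\bibitem[BT95]{BT} V.~V. Batyrev and Yu. Tschinkel, \emph{Rational points of bounded height on compactifications of anisotropic tori}, Internat. Math. Res. Notices (1995), no.~12, 591--635.

\bibitem[Cho19]{Choudhry} A. Choudhry, \emph{Cyclic pentagons and hexagons with integer sides, diagonals and areas}, arXiv:1906.00345.

\bibitem[CC92]{CC} J. Cilleruelo and A. C\'ordoba, \emph{Trigonometric polynomials and lattice points}, Proc. Amer. Math. Soc. \textbf{115} (1992), 899--905.

\bibitem[HB03]{HB} D.~R. Heath-Brown, \emph{The density of rational points on Cayley's cubic surface}, Proceedings of the Session in Analytic Number Theory and Diophantine Equations, Bonner Math. Schriften \textbf{360}, 2003.

\bibitem[HK09]{HK} M.~N. Huxley and S.~V. Konyagin, \emph{Cyclic polygons of integer points}, Acta Arith. \textbf{138} (2009), 109--136.

\bibitem[ILS07]{ILS} E.~J. Ionascu, F. Luca and P. St\u{a}nic\u{a}, \emph{Heron triangles with two fixed sides}, J. Number Theory \textbf{126} (2007), 52--67.

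\bibitem[IK04]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

\bibitem[Kur08]{Kurz} S. Kurz, \emph{On the generation of Heronian triangles}, Serdica J. Comput. \textbf{2} (2008), 181--196; arXiv:1401.6150.

\bibitem[PL13]{PL} S.~M. Plunkett-Levin, \emph{Circles passing through five or more integer points}, Acta Arith. \textbf{158} (2013), 141--164.

\bibitem[Sas02]{Sastry} K.~R.~S. Sastry, \emph{Brahmagupta quadrilaterals}, Forum Geom. \textbf{2} (2002), 167--173.

\bibitem[VV12]{VV} K. Van Valckenborgh, \emph{Squareful numbers in hyperplanes}, Algebra Number Theory \textbf{6} (2012), 1019--1041.

\end{thebibliography}
\end{document}
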